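\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\dotU}{\dot{U}}
\newcommand{\dotAU}{{}_{\cA}\dot{U}}
\newcommand{\ov}{\overline}
\newcommand{\bbinom}[2]{\begin{bmatrix}#1 \\ #2\end{bmatrix}}

\begin{document}
\title[Canonical basis via Verma modules]{Canonical basis for quantum $\osp(1|2)$\\ via Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Clark and Wang
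that determines the canonical basis of modified quantum $\osp(1|2)$. Each
basis element is a pure tensor in a suitable product of two Verma modules,
and an operator with two terms carries it to all the other products. The
proof uses no quantum binomial coefficients. It applies equally to the
covering algebra and to quantum $\fsl(2)$.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig \cite{Lu1, Lu2} characterized the canonical basis of a modified
quantum group by its action on tensor products of lowest and highest weight
modules. Using the bar-involution $q\mapsto -q^{-1}$ of \cite{HW}, Clark and
Wang carried this notion over to the modified quantum superalgebra $\dotU$
of $\osp(1|2)$. Their main result \cite[Theorem 6.2]{CW} is that the
canonical basis of $\dotU$ consists of the monomials
\[
E^{(a)}1_{-n}F^{(b)},\qquad (-1)^{ab}F^{(b)}1_nE^{(a)}\qquad (n\ge a+b).
\]

The proof in \cite{CW}, like its model \cite[25.3]{Lu2} for $\fsl(2)$,
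expands the action of a monomial in terms of quantum binomial coefficients
and then estimates degrees. It is the most elementary earlier proof known to
us. The basis has since been constructed in higher rank \cite{Cl} and
categorified \cite{EL}. Fan and Li \cite{FL} treated such monomials by small
resolutions, and identified $\dotU$ with modified quantum $\fsl(2)$ after
adjoining $\sqrt{-1}$ (see also \cite{CFLW}). A proof through this
identification still needs Lusztig's calculation.

Our goal is a proof that avoids the calculation. Fix a weight $k$, and
consider the tensor products ${}^\omega M(t-k)\otimes M(t)$ of Verma modules
for all integers $t$, which we call {\em levels}. There are two
observations.
\begin{enumerate}
\item The monomial $E^{(a)}F^{(b)}1_k$ sends the generating vector to a pure
tensor at level $b-1$. The monomial $(-1)^{ab}F^{(b)}E^{(a)}1_k$ does so at
level $a+k-1$.
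\item One passes from level $t$ to level $t-1$ by an operator $1-G_t$, where
$G_t$ shifts each standard basis vector and multiplies it by a signed power
of $q$.
\end{enumerate}
Thus the action of a monomial at any higher level is obtained by applying
geometric series to a pure tensor. The condition $n\ge a+b$ selects, of the
two monomials, the one with the larger level. Above that level only negative
powers of $q$ occur, and the theorem follows.

The only substantive computation is the verification of (2). It replaces the
PBW theorem, the commutation formulas for divided powers, the coproduct of
divided powers, and the identities $\Delta(u)\Theta=\Theta\ov\Delta(u)$ and
$\Theta\ov\Theta=1$ for the quasi-$R$-matrix
\cite[2.6, 2.8, 6.1, 4.6, 5.1]{CW}. Lusztig's existence lemma
\cite[24.2.1]{Lu2} is not needed either. The two families of monomials are
handled together, and we take only definitions from \cite{CW}.

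The objects we use go back to Lusztig. He identified $\dotU1_k$ with a
tensor product of Verma modules \cite[23.3]{Lu2}, and introduced transition
maps between the finite-dimensional tensor products \cite[25.1]{Lu2}; see
\cite{Cl} for covering groups. Wang \cite{Wa} studied the limit
$t\to\infty$. The shape of $1-G_t$ mirrors the $2\times2$ quantum
determinants in the formulas for dual canonical bases (cf. \cite{Br}), and
treating $\Theta$ as a $q$-exponential is standard. What appears to be new is
the deduction of the theorem from (1) and (2). Verma modules are essential
for this, since the pure tensors in (1) vanish in the finite-dimensional
quotients.

Section~\ref{sec:def} collects the definitions. The two observations are
proved in Section~\ref{sec:level}, and the theorem in Section~\ref{sec:CB}.
Section~\ref{sec:cover} deals with the covering algebra.

\section{Quantum $\osp(1|2)$ and its modules}\label{sec:def}

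\subsection{Quantum integers}

We follow the conventions of \cite{CW}. Until Section~\ref{sec:cover} the
symbol $\pi$ stands for $-1$, though our computations use only $\pi^2=1$.
Let $\N=\{0,1,2,\dots\}$, $\cA=\Z[q,q^{-1}]$, and
\[
[n]=\frac{(\pi q)^n-q^{-n}}{\pi q-q^{-1}}\quad(n\in\Z),\qquad
[a]^!=[1][2]\cdots[a]\quad(a\in\N).
\]
The bar-involution of $\Q(q)$ is given by $\ov q=\pi q^{-1}$, and it fixes
$[n]$. Clearing denominators shows that, for $m,n\in\Z$,
\begin{gather}
[n+1]-\pi q[n]=q^{-n},\qquad [n+1]-q^{-1}[n]=(\pi q)^n, \label{eq:lin}\\
[m+1][n+1]-\pi[m][n]=[m+n+1]. \label{eq:quad}
\end{gather}

\subsection{Algebra $\dotU$}

For $\ep\in\Z/2\Z$, the $\Q(q)$-superalgebra $U_\ep$ has odd generators $E,F$
and an even invertible generator $K$, with relations
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad
EF-\pi FE=\frac{\pi^\ep K-K^{-1}}{\pi q-q^{-1}}.
\]
Put $E^{(a)}=E^a/[a]^!$ and $F^{(a)}=F^a/[a]^!$. The modified algebra $\dotU$
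is the direct sum of the spaces
\[
1_m\dotU1_k=U_\ep\big/\big((K-q^m)U_\ep+U_\ep(K-q^k)\big),\qquad
m\equiv k\equiv\ep \pmod 2,
\]
with the induced multiplication, in which the $1_k$ ($k\in\Z$) are orthogonal
idempotents. In $\dotU$ we have
\begin{equation}\label{eq:rel}
E1_k=1_{k+2}E,\qquad F1_k=1_{k-2}F,\qquad (EF-\pi FE)1_k=[k]1_k.
\end{equation}
Its bar-involution is the antilinear ring automorphism that fixes all $1_k$,
$E1_k$ and $F1_k$. The monomials $E^{(a)}F^{(b)}1_k$ and $F^{(b)}E^{(a)}1_k$
are therefore bar-invariant. The $\cA$-span of all these monomials is the
integral form $\dotAU$ (see also Remark~\ref{rem:form}).

Moving each $E$ to the left by \eqref{eq:rel}, we see that
\begin{equation}\label{eq:span}
\dotU1_k\ \text{ is spanned over $\Q(q)$ by the }\ E^{(a)}F^{(b)}1_k
\quad(a,b\in\N).
\end{equation}

\subsection{Tensor products of Verma modules}

For $t\in\Z$, the Verma module $M(t)$ over $U_{t\bmod 2}$ has a basis
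$F^{(b)}\nu$ ($b\in\N$), where $\nu$ is even, $E\nu=0$, and
\[
KF^{(b)}\nu=q^{t-2b}F^{(b)}\nu,\qquad
EF^{(b)}\nu=\pi^{b-1}[t-b+1]F^{(b-1)}\nu .
\]
These formulas define a module because
$[b+1][t-b]-[b][t-b+1]=\pi^b[t-2b]$. If $t\ge0$, setting $F^{(b)}\nu=0$ for
$b>t$ gives the simple quotient $L(t)$.

Twisting $M(s)$ by the automorphism
$\omega\colon (E,F,K)\mapsto(F,\pi^{1-s}E,K^{-1})$ of $U_{s\bmod 2}$ gives a
module ${}^\omega M(s)$. It has a basis $E^{(a)}\eta$ ($a\in\N$), where
$\eta$ is even, $F\eta=0$, and
\[
KE^{(a)}\eta=q^{2a-s}E^{(a)}\eta,\qquad
FE^{(a)}\eta=\pi^{s+a}[s-a+1]E^{(a-1)}\eta .
\]
On $M(s,t)={}^\omega M(s)\otimes M(t)$, the generators $K$, $E$, $F$ act
through the coproduct, as
\[
K\otimes K,\qquad E\otimes1+\pi^sK\otimes E,\qquad
1\otimes F+F\otimes K^{-1}.
\]
Here a factor $\pi$ appears whenever two odd symbols are interchanged. (The
mixed terms in $EF-\pi FE$ then cancel, so this is an action of
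$U_{(s+t)\bmod 2}$.) Write $v_{a,b}=E^{(a)}\eta\otimes F^{(b)}\nu$, and let
$v_{a,b}=0$ if $a<0$ or $b<0$. Then
\begin{align}
Ev_{a,b}&=[a+1]\,v_{a+1,b}+\pi^{s+a+b+1}q^{2a-s}[t-b+1]\,v_{a,b-1},
\label{eq:E}\\
Fv_{a,b}&=\pi^a[b+1]\,v_{a,b+1}+\pi^{s+a}q^{2b-t}[s-a+1]\,v_{a-1,b}.
\label{eq:F}
\end{align}
In particular, for all $s,t\in\Z$,
\begin{equation}\label{eq:edge}
E^{(a)}v_{0,0}=v_{a,0},\qquad F^{(b)}v_{0,0}=v_{0,b}.
\end{equation}
The algebra $\dotU$ acts on $M(s,t)$, with $1_n$ the projection onto the
$q^n$-eigenspace of $K$. For $s,t\ge0$, the module
$L(s,t)={}^\omega L(s)\otimes L(t)$ is the quotient of $M(s,t)$ by the span
of the $v_{a,b}$ with $a>s$ or $b>t$.

\subsection{Quasi-$R$-matrix}

The quasi-$R$-matrix is defined in \cite[\S5.1]{CW} by
\[
\Theta=\sum_{n\ge0}(q^{-1}-\pi q)^n(\pi q)^{-\binom n2}[n]^!\,
F^{(n)}\otimes E^{(n)}.
\]
Since $(F\otimes E)^n=\pi^{\binom n2}F^n\otimes E^n$, this can be written as
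\begin{equation}\label{eq:Theta}
\Theta=\sum_{n\ge0}\frac{q^{-\binom n2}}{[n]^!}\,Z^n,\qquad
Z=(q^{-1}-\pi q)\,F\otimes E.
\end{equation}
The sum is finite on each vector of $M(s,t)$, because
\begin{equation}\label{eq:Z}
Zv_{a,b}=\pi^{s+b+1}(q^{-1}-\pi q)[s-a+1][t-b+1]\,v_{a-1,b-1}.
\end{equation}
Let $v\mapsto\ov v$ be the antilinear map that fixes every $v_{a,b}$, and put
$\Psi(v)=\Theta\,\ov v$. By \eqref{eq:Z}, $\Psi$ descends to $L(s,t)$ when
$s,t\ge0$.

\section{Change of level}\label{sec:level}

Fix $k\in\Z$. From now on $t\in\Z$ is called the {\em level}, and
\[
s=t-k.
\]
We regard all the modules $M(s,t)$ as having the same underlying space $V$,
with basis $\{v_{a,b}\}_{a,b\in\N}$. Write $\Psi_t$ for the map $\Psi$ at
level $t$, and define
\[
\phi_t\colon\dotU1_k\longrightarrow V,\qquad
\phi_t(u)=uv_{0,0}\ \text{ computed in }M(s,t).
\]

\subsection{Monomials as pure tensors}

We attach a level to each monomial:
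\begin{align*}
x_{a,b}&=E^{(a)}F^{(b)}1_k &&\text{has level } b-1,\\
y_{a,b}&=\pi^{ab}F^{(b)}E^{(a)}1_k &&\text{has level } a+k-1.
\end{align*}

\begin{lemma}\label{lem:pure}
Let $u$ be $x_{a,b}$ or $y_{a,b}$, and let $r$ be its level. Then
$\phi_r(u)=v_{a,b}$, and this vector is fixed by $\Psi_r$.
\end{lemma}

\begin{proof}
At level $b-1$ we have $[t-b+1]=0$, so $Ev_{i,b}=[i+1]v_{i+1,b}$ for all
$i\in\N$. At level $a+k-1$ we have $[s-a+1]=0$, so
$Fv_{a,i}=\pi^a[i+1]v_{a,i+1}$ for all $i\in\N$. With \eqref{eq:edge} this
gives the first claim. In both cases $Zv_{a,b}=0$ by \eqref{eq:Z}, which
gives the second.
\end{proof}

\subsection{The transition map}

Define a linear operator $G_t$ on $V$ by
\begin{equation}\label{eq:G}
G_tv_{a,b}=\pi^{s+b+1}q^{(a-s)+(b-t)-1}\,v_{a-1,b-1}.
\end{equation}
It is locally nilpotent, so $1-G_t$ has the inverse $1+G_t+G_t^2+\cdots$.

\begin{prop}\label{prop:T}
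For every $t\in\Z$,
\[
(1-G_t)\,\phi_t=\phi_{t-1},\qquad (1-G_t)\,\Psi_t=\Psi_{t-1}(1-G_t).
\]
\end{prop}

\begin{proof}
Unprimed operators are taken on $M(s,t)$, and primed ones on $M(s-1,t-1)$.
Write $G=G_t$, and let $g$ be the coefficient in \eqref{eq:G}.

The operator $1-G$ fixes each $v_{0,b}$. By \eqref{eq:span} and
\eqref{eq:edge}, the first identity therefore reduces to $(1-G)E=E'(1-G)$.
Split $E=X+Y$ according to the two terms of \eqref{eq:E}, so that $E'=X+Y'$.
We have
\begin{align*}
(Y-Y')v_{a,b}&=\pi^{s+a+b+1}q^{2a-s}\big([t-b+1]-\pi q[t-b]\big)v_{a,b-1},\\
(GX-XG)v_{a,b}&=qg\big([a+1]-q^{-1}[a]\big)v_{a,b-1}.
\end{align*}
By \eqref{eq:lin}, both are equal to $qg(\pi q)^av_{a,b-1}$. Moreover,
\[
GYv_{a,b}=g\,\pi^{s+a+b}q^{2a-s-1}[t-b+1]\,v_{a-1,b-2}=Y'Gv_{a,b}.
\]
Hence $(1-G)(X+Y)=(X+Y')(1-G)$, as required.

For the second identity, let $\ov G$ be the linear operator obtained from $G$
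by replacing each coefficient $g$ with $\ov g$. Put $p=\pi q^2$, so that
$\ov p=p^{-1}$. We claim that
\begin{equation}\label{eq:ZG}
Z-Z'=G-\ov G,\qquad Z'G=p\,GZ,\qquad \ov GZ=p\,Z'\ov G.
\end{equation}
Indeed, by \eqref{eq:Z} and \eqref{eq:quad}, the coefficient of $Z-Z'$ on
$v_{a,b}$ is
\[
\pi^{s+b+1}(q^{-1}-\pi q)[s+t-a-b+1]=g-\ov g.
\]
The other two relations hold because the coefficient in \eqref{eq:Z} is
unchanged when $s,t,a,b$ all drop by $1$, while $g$ is divided by $p$ when
$a,b$ drop by $1$.

Since $1+p+\dots+p^{n-1}=q^{n-1}[n]$, it follows from \eqref{eq:ZG} that, for
$n\ge1$,
\[
Z^n-(Z')^n=\sum_{i+j=n-1}(Z')^i(G-\ov G)Z^j
=q^{n-1}[n]\big(GZ^{n-1}-(Z')^{n-1}\ov G\big).
\]
Inserting this in \eqref{eq:Theta} gives
$\Theta-\Theta'=G\Theta-\Theta'\ov G$, that is,
$(1-G)\Theta=\Theta'(1-\ov G)$. Applying both sides to $\ov v$, for $v\in V$,
we obtain the second identity.
\end{proof}

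\section{Canonical basis}\label{sec:CB}

\subsection{Definitions}

Let $0\le a\le s$ and $0\le b\le t$. The canonical basis element
$(E^{(a)}\diamondsuit F^{(b)})_{s,t}$ of $L(s,t)$ is, by definition, a
$\Psi$-invariant vector in
\begin{equation}\label{eq:CB}
v_{a,b}+\sum_{j\ge1}q^{-1}\Z[q^{-1}]\,v_{a-j,b-j}.
\end{equation}
There is at most one such vector. Indeed, $\Psi$ is unitriangular, so in a
difference of two of them the nonzero coefficient with least $j$ would be a
bar-invariant element of $q^{-1}\Z[q^{-1}]$, which is impossible. Existence
will come out of the proof below. For $s,t\in\N$ with $a>s$ or $b>t$, we set
$(E^{(a)}\diamondsuit F^{(b)})_{s,t}=0$.

A {\em canonical basis} of $\dotU$ is a family of bar-invariant elements
$E^{(a)}\diamondsuit_kF^{(b)}\in\dotAU1_k$ ($a,b\in\N$, $k\in\Z$) that is a
$\Q(q)$-basis of $\dotU$, is an $\cA$-basis of $\dotAU$, and satisfies
\begin{equation}\label{eq:act}
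(E^{(a)}\diamondsuit_kF^{(b)})(\eta\otimes\nu)
=(E^{(a)}\diamondsuit F^{(b)})_{s,t}
\end{equation}
in $L(s,t)$ for all $s,t\in\N$ with $t-s=k$.

\subsection{Canonical basis for $\dotU$}

We can now prove \cite[Theorem 6.2]{CW}.

\begin{theorem}\label{th:main}
The vectors $(E^{(a)}\diamondsuit F^{(b)})_{s,t}$ exist, and $\dotU$ has a
unique canonical basis. It consists of the elements
\begin{align*}
E^{(a)}\diamondsuit_{2b-n}F^{(b)}&=E^{(a)}1_{-n}F^{(b)},\\
E^{(a)}\diamondsuit_{n-2a}F^{(b)}&=\pi^{ab}F^{(b)}1_nE^{(a)},
\end{align*}
for $a,b\in\N$ and $n\ge a+b$. The two elements coincide when $n=a+b$, and
there are no other repetitions.
\end{theorem}

\begin{proof}
We work in one summand $\dotU1_k$. We have $x_{a,b}=E^{(a)}1_{-n}F^{(b)}$
with $n=2b-k$, and here $n\ge a+b$ means $b\ge a+k$. Likewise
$y_{a,b}=\pi^{ab}F^{(b)}1_nE^{(a)}$ with $n=2a+k$, and here $n\ge a+b$ means
$a+k\ge b$. So the assertion is that $E^{(a)}\diamondsuit_kF^{(b)}$ is
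{\em whichever of $x_{a,b}$ and $y_{a,b}$ has the larger level}.

Let $u$ be either monomial, and let $r$ be its level. By Lemma~\ref{lem:pure}
and Proposition~\ref{prop:T}, the vector $\phi_t(u)$ is $\Psi_t$-invariant
for every $t$, and
\begin{equation}\label{eq:prod}
\phi_t(u)=
\begin{cases}
(1-G_t)^{-1}\cdots(1-G_{r+1})^{-1}\,v_{a,b}, & t\ge r,\\
(1-G_{t+1})\cdots(1-G_r)\,v_{a,b}, & t\le r.
\end{cases}
\end{equation}

{\em The basis property.} Fix any $t$. By \eqref{eq:prod},
$\phi_t(u)\in v_{a,b}+\sum_{j\ge1}\cA\,v_{a-j,b-j}$. Hence, however we choose
one of $x_{a,b}$, $y_{a,b}$ for each pair $(a,b)$, the map $\phi_t$ takes the
chosen family to an $\cA$-basis of $\bigoplus\cA\,v_{a,b}$. The $x_{a,b}$
span $\dotU1_k$ by \eqref{eq:span}, so $\phi_t$ is bijective. Consequently
all these families are $\Q(q)$-bases of $\dotU1_k$. They have the same
$\cA$-span, which must then be $\dotAU1_k$. If $x_{a,b}$ and $y_{a,b}$ have
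the same level $r$, then $\phi_r$ sends both to $v_{a,b}$, so they are equal.

{\em The action on $L(s,t)$.} Now let $u$ be the monomial with the larger
level, so that $r=\max(b,a+k)-1$. Then
\[
t>r\quad\Longleftrightarrow\quad a\le s\ \text{ and }\ b\le t.
\]
By \eqref{eq:G}, it follows that for every $i>r$ the coefficient of $G_i$ on
each $v_{a-j,b-j}$ ($j\ge0$) is a power of $\pi$ times a {\em negative} power
of $q$. Expanding the geometric series in \eqref{eq:prod}, we get
\begin{equation}\label{eq:pos}
\phi_t(u)\in v_{a,b}+\sum_{j\ge1}q^{-1}\N[q^{-1},\pi]\,v_{a-j,b-j}
\qquad(t>r).
\end{equation}
The image of this vector in $L(s,t)$ is $\Psi$-invariant and lies in
\eqref{eq:CB}. So $(E^{(a)}\diamondsuit F^{(b)})_{s,t}$ exists and equals
$u(\eta\otimes\nu)$. If instead $t\le r$ and $s,t\in\N$, then either
$u=x_{a,b}$ with $b>t$, or $u=y_{a,b}$ with $a>s$. In both cases
$u(\eta\otimes\nu)=0$ in $L(s,t)$ by \eqref{eq:edge}. This proves
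\eqref{eq:act}.

{\em Uniqueness.} For large $t$, any given finite set of our basis elements
sends $\eta\otimes\nu\in L(s,t)$ to linearly independent vectors. Hence
\eqref{eq:act} determines $E^{(a)}\diamondsuit_kF^{(b)}$.
\end{proof}

\begin{remark}\label{rem:form}
The proof shows that the $x_{a,b}$ alone, or the $y_{a,b}$ alone, form an
$\cA$-basis of $\dotAU1_k$. So our $\dotAU$ is the integral form defined in
\cite[\S6.3]{CW}. The first basis shows that it is stable under left
multiplication by each $E^{(c)}$, and the second does the same for $F^{(c)}$.
It is therefore also the $\cA$-subalgebra generated by all $E^{(c)}1_k$ and
$F^{(c)}1_k$.
\end{remark}

\subsection{The coefficients}

The proof did not require closed formulas, but they can be read off from
\eqref{eq:prod}. Put $\bbinom{m+j}{j}=[m+j]^!/([m]^![j]^!)$.

\begin{cor}\label{cor:coef}
Let $0\le a\le s$ and $0\le b\le t$. Let $m$ be the smaller and $l$ the
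larger of $s-a$ and $t-b$. Then
\[
(E^{(a)}\diamondsuit F^{(b)})_{s,t}
=\sum_{j=0}^{\min(a,b)}\pi^{j(s+b)+\binom{j+1}2}\,q^{-j(l+j)}
\bbinom{m+j}{j}v_{a-j,b-j}.
\]
\end{cor}

\begin{proof}
We have $t-r=m+1$ and $G_{t-i}=p^iG_t$, where $p=\pi q^2$. By \eqref{eq:prod}
and the classical $q$-binomial series in base $p$, the left-hand side is
\[
\prod_{i=0}^m(1-p^iG_t)^{-1}v_{a,b}
=\sum_{j\ge0}q^{mj}\bbinom{m+j}{j}G_t^{\,j}v_{a,b}.
\]
It remains to substitute
$G_t^{\,j}v_{a,b}=(\pi^{s+b+1}q^{-l-m-1})^j\,p^{-\binom j2}\,v_{a-j,b-j}$.
\end{proof}

\begin{remark}
For $t-b\le s-a$ this is the formula of \cite[Corollary 6.3]{CW}. That
inequality should be added to the hypotheses there. For example,
$(E\diamondsuit F)_{1,2}=v_{1,1}+\pi q^{-2}v_{0,0}$, whereas the unrestricted
formula would give the coefficient $1+\pi q^{-2}$.
\end{remark}

\section{The covering algebra}\label{sec:cover}

Now let $\pi$ be a formal parameter with $\pi^2=1$, fixed by the
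bar-involution, and write $R^\pi=R[\pi]/(\pi^2-1)$ for a ring $R$. Replacing
the coefficient rings $\Z$, $\cA$, $\Q(q)$ by $\Z^\pi$, $\cA^\pi$,
$\Q(q)^\pi$ in the definitions above yields the modified covering algebra
$\dotU^\pi$ of \cite[\S7]{CW}, its modules $L(s,t)$, and their notions of
canonical basis.

\begin{theorem}
Theorem~\ref{th:main} and Corollary~\ref{cor:coef} hold for $\dotU^\pi$. The
coefficients of $v_{a-j,b-j}$ in $(E^{(a)}\diamondsuit F^{(b)})_{s,t}$, for
$j\ge1$, lie in $q^{-1}\N[q^{-1},\pi]$.
\end{theorem}

\begin{proof}
Our computations used only $\pi^2=1$. Apart from powers of $\pi$ and $q$, we
divided only by $\pi q-q^{-1}$ and by $[n]$ for $n\ge1$. These are units in
$\Q(q)^\pi\cong\Q(q)\times\Q(q)$. The linear algebra consisted of two facts:
a unitriangular change of a basis is a basis, and a linear map that sends a
spanning family to a basis is bijective. Both are true over any commutative
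ring, so the proofs apply unchanged. The last assertion is \eqref{eq:pos}.
\end{proof}

Setting $\pi=-1$ returns the canonical basis of $\dotU$. Setting $\pi=1$, we
obtain a proof of Lusztig's description \cite[Proposition 25.3.2]{Lu2} of the
canonical basis of modified quantum $\fsl(2)$.

\end{document}
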